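\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\ab}{{\rm ab}}

\begin{document}
\title{Finite groups whose generating graph has bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Two elements of a finite group $G$ are joined in the generating graph $\Gamma(G)$ when together they generate $G$. A non-cyclic quotient of order $t$ prevents $\Gamma(G)$ from having a clique with more than $t$ vertices. We prove that small non-cyclic quotients are the only obstruction to large cliques. It follows that, for all non-cyclic $2$-generated finite groups, the chromatic number of $\Gamma(G)$ and the covering number of $G$ are bounded in terms of the clique number. The main step decomposes the generating graph of a monolithic group into cliques, invariantly under automorphisms.

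\section{Introduction}

Let $G$ be a finite non-cyclic group that can be generated by two elements. The generating graph $\Gamma(G)$ is the graph on $G\setminus\{1\}$ whose edges are the generating pairs. A recurring problem is to describe the groups for which this graph has a prescribed property. For example, Lucchini and Marion \cite{LMarion} used the M\"obius function to control the vertex degrees, and decided when $\Gamma(\Alt_n)$ and $\Gamma(\Sym_n)$ are Eulerian. Here we consider the existence of large cliques, for all finite groups.

Write $\omega(G)$ and $\chi(G)$ for the clique number and the chromatic number of $\Gamma(G)$. Write $\sigma(G)$ for the least number of proper subgroups covering $G$, and $\kappa(G)$ for the least order of a non-cyclic quotient. Then
$$3\le\omega(G)\le\chi(G)\le\sigma(G)\le\kappa(G).$$
Bounds in the opposite direction are known for special families. Blackburn \cite{Bl} proved that $\omega(\Sym_n)=\sigma(\Sym_n)$ for large odd $n$, and linear groups are treated in \cite{BEGHM}. The closest earlier work is that of Lucchini and Mar\'oti \cite{LM}, who proved that $\omega(G)=\sigma(G)$ when $G$ has Fitting height at most $2$.

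They also studied the largest $2$-generated direct power of a non-abelian simple group $S$. They showed that its clique number is at most $1+o(1)$ times the least index of a proper subgroup of $S$. This leaves open whether these clique numbers are bounded. Density arguments give nothing here, as the proportion of generating pairs is exponentially small in the number of factors.

Our main result is the following.

\begin{theorem}\label{t:main}
For every $m\ge3$ there is an integer $f(m)$ with the following property. If $G$ is a finite non-cyclic $2$-generated group with $\kappa(G)>f(m)$, then every edge of $\Gamma(G)$ lies in a clique with $m$ vertices.
\end{theorem}

\begin{cor}\label{c:chi}
Every finite non-cyclic $2$-generated group satisfies
$$\chi(G)\le\sigma(G)\le\kappa(G)\le f(\omega(G)+1).$$
So on any family of such groups, if one of $\omega,\chi,\sigma,\kappa$ is bounded then all four are. In particular, generating graphs form a $\chi$-bounded class.
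\end{cor}

\begin{cor}\label{c:power}
Fix $m$. For all but finitely many non-abelian finite simple groups $S$, every $2$-generated direct power $S^k$ satisfies $\omega(S^k)\ge m$.
\end{cor}

Let $L$ be a monolithic primitive group, that is, a finite group with trivial Frattini subgroup and a unique minimal normal subgroup $N$. Its $k$th crown-based power is
$$L_k=\{(l_1,\dots,l_k)\in L^k: l_1N=\dots=l_kN\}.$$
A sequence \emph{generates a group pairwise} if any two terms with different indices generate it. Theorem \ref{t:main} comes from a lifting property.

\begin{propn}\label{p:lift}
Let $m\ge3$ and let $|N|$ be sufficiently large in terms of $m$. Suppose that $h_1,\dots,h_m$ generate $L/N$ pairwise, and that $x_1,x_2$ are lifts of $h_1,h_2$ which generate $L_k$. Then $h_3,\dots,h_m$ have lifts $x_3,\dots,x_m$ such that $x_1,\dots,x_m$ generate $L_k$ pairwise.
\end{propn}

When $N$ is non-abelian and $k$ is as large as possible, this asks for an exact design. Regard $L$ as a subgroup of $\Aut(N)$ and put
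$$A=\{a\in\Aut(N):[L,a]\le N\}.$$
Let $X_1,\dots,X_m$ be disjoint copies of the cosets $h_1,\dots,h_m$. Let $\Lambda$ be the $m$-partite graph in which $x\in X_i$ and $y\in X_j$, for $i\ne j$, are adjacent when $\langle x,y\rangle=L$. The group $A$ acts on $\Lambda$ by conjugation.

\begin{theorem}\label{t:design}
Let $m\ge3$. If $N$ is non-abelian and sufficiently large in terms of $m$, then the edge set of $\Lambda$ has an $A$-invariant partition into complete graphs on $m$ vertices.
\end{theorem}

The M\"obius formula for degrees, which gives the parity condition for an Euler tour in \cite{LMarion}, gives the divisibility condition for Theorem \ref{t:design}. Known decomposition theorems do not apply directly, because $\Lambda$ may have vertices of small degree and $A$ is at least as large as a part. Our construction adapts the clique exchanges of Keevash \cite{Ke}, the absorbers and regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}, and Montgomery's matching template \cite{Mo}.

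The proofs depend on the classification of finite simple groups and give no explicit $f$. They do not decide whether $\omega(G)=\sigma(G)$ for all soluble $G$.

Throughout, $m\ge3$ is fixed and implied constants may depend on it. The letters $c,c'$ denote positive constants which may change from line to line. An $m$-partite multigraph is \emph{balanced} if each vertex sends the same number of edges to each of the other parts.

In \S\ref{s:pre} we collect the results that we quote. In \S\ref{s:ab} we prove Proposition \ref{p:lift} for abelian $N$. Degrees in $\Lambda$ are estimated in \S\ref{s:deg} and, for alternating groups, in \S\ref{s:alt}. Theorem \ref{t:design} is proved in \S\ref{s:des} and Theorem \ref{t:main} in \S\ref{s:end}.

\section{Preliminaries}\label{s:pre}

We begin with two standard facts on crowns.

\begin{prop}[{\cite[Lemma 1.3.6]{BE}, \cite{DL}}]\label{p:crown}
Let $G\ne1$ be a finite group with trivial Frattini subgroup. There are normal subgroups $U\ne1$ and $R$, with $U\cap R=1$, such that:
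\begin{enumerate}[(i)]
\item $G/R$ is a crown-based power $L_k$, with $UR/R=N^k$;
\item no proper subgroup $H$ of $G$ satisfies $HU=HR=G$.
\end{enumerate}
\end{prop}

\begin{prop}[{see \cite{DVL,DL}}]\label{p:crit}
Let $x,y\in L_k$ be lifts of generators $h,h'$ of $L/N$.
\begin{enumerate}[(i)]
\item Suppose $N$ is non-abelian. Then $\langle x,y\rangle=L_k$ if and only if each of the $k$ coordinate pairs generates $L$ and no two of them are $A$-conjugate.
\item Suppose $N=V$ is abelian. Write $L=V\rtimes H$, $x=(v_1,\dots,v_k)h$ and $y=(v_1',\dots,v_k')h'$. Then $\langle x,y\rangle=L_k$ if and only if the vectors $(v_i,v_i')\in V^2$ are linearly independent over ${\rm End}_H(V)$ modulo $\{(\zeta(h),\zeta(h')):\zeta\in{\rm Der}(H,V)\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:simple}
Let $T$ be a non-abelian finite simple group.
\begin{enumerate}[(i)]
\item $T$ has at most $|T|^{0.41}$ conjugacy classes \cite{FG}. Also $\Out(T)$ is soluble of order $O(\log|T|)$.
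\item Every automorphism of $T$ fixes a nontrivial element \cite{Ro}.
\item There is $\ell=O(\log|T|)$ such that $C^\ell=T$ for every nontrivial class $C$ \cite{LS}.
\item Two commuting elements of $\Out(T)$ have commuting preimages in $\Aut(T)$ \cite{CLN}.
\item Let $T$ be sufficiently large and of Lie type over $\mathbb F_q$, and put $Q=q^{{\rm rank}(T)}$.
\begin{enumerate}[(a)]
\item $|\Out(T)|\le Q^{o(1)}$, and an almost simple group with socle $T$ has at most $Q^{o(1)}$ classes of maximal subgroups \cite{GLT}.
\item Each nontrivial irreducible character $\psi$ of $T$ satisfies $\psi(1)\ge Q^c$ \cite{LaS}, and $|\psi(g)|\le\psi(1)^{1-c\log|g^T|/\log|T|}$ for all $g\in T$ \cite{LT}.
\item If $1\ne g\in\Aut(T)$ and $y$ is uniform in a coset of $T$ in $\Aut(T)$, then $\langle g,y\rangle\ge T$ with probability at least $c$ \cite[Theorem 1.1]{FGG}.
\end{enumerate}
\item $\Alt_r$ and $\Sym_r$ have $O(r)$ classes of maximal subgroups \cite{LMS}. For large $r$, the transitive ones other than $\Alt_r$ have index at least $2^{r/2}$.
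\end{enumerate}
\end{prop}

\begin{prop}\label{p:comb}
\begin{enumerate}[(i)]
\item \cite[Theorem 1.2]{BKLOT} There is $\gamma=\gamma(m)>0$ such that the following holds for large $t$. A balanced $m$-partite graph with parts of size $t$, in which each vertex has at least $(1-\gamma)t$ neighbours in each other part, decomposes into complete graphs on $m$ vertices.
\item \cite[Theorem 1.2]{EGJ} Given $s\ge2$, put $\varepsilon=1/(100s^2)$ and let $\Delta$ be large. Take an $s$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\varepsilon^2})$ edges. Take at most $\exp(\Delta^{\varepsilon^2})$ sets $E$ of edges, each of size at least $\Delta^{3/2}$. Then some matching contains $(1\pm\Delta^{-\varepsilon})|E|/\Delta$ edges of each $E$.
\item \cite{Mo} For large $h$ there is a bipartite graph of absolutely bounded degree, with sides $I$ and $Y\cup Z$, where $|I|=3h$ and $|Y|=|Z|=2h$, such that $I$ has a perfect matching with $Y\cup Z'$ for every $h$-subset $Z'$ of $Z$.
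\end{enumerate}
\end{prop}

\section{Abelian socles}\label{s:ab}

The following lemma is proved by the usual moment method for ranks of random matrices.

\begin{lem}\label{l:comp}
Given $q$ and $t$, there is $b$ with the following property. Let $k\ge b$, and let $U_1,\dots,U_t$ be $k$-dimensional subspaces of a finite $\mathbb F_q$-space $E$, with $\dim(U_i\cap U_j)\le k-b$ for $i\ne j$. Then some linear map $\varphi:E\to\mathbb F_q^k$ is injective on every $U_i$.
\end{lem}

\begin{proof}
Choose $\varphi$ uniformly at random. Let $Y_{i,s}$ be the number of $s$-dimensional subspaces of $U_i\cap\ker\varphi$. We claim that for fixed $s_1,\dots,s_t$,
\begin{equation}\label{e:mom}
\mathbb E\prod_iY_{i,s_i}\longrightarrow\prod_i|{\rm GL}_{s_i}(q)|^{-1}\qquad(b\to\infty).
\end{equation}
Put $s=\sum s_i$, and consider the tuples made of $s_i$ independent vectors from each $U_i$. There are $(1-o(1))q^{ks}$ of them, and $\varphi$ kills a tuple of rank $r$ with probability $q^{-kr}$.

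For $r<s$ there are only $O(q^{kr-b})$ tuples of rank $r$. To see this, fix the positions of a basis and the coefficients expressing the other vectors. A dependent vector from the block $U_j$ involves a basis vector from another block $U_i$. Given the other basis vectors, this one is confined to a coset of $U_i\cap U_j$. This proves \eqref{e:mom}.

For $e\ge1$, the Gaussian binomial coefficients satisfy
$$\sum_{s\le D}(-1)^sq^{\binom s2}\binom es_q=(-1)^Dq^{\binom{D+1}2}\binom{e-1}D_q.$$
So the indicator of $U_i\cap\ker\varphi=0$ differs from $\sum_{s\le D}(-1)^sq^{\binom s2}Y_{i,s}$ by at most $q^{\binom{D+1}2}Y_{i,D+1}$. Put $a_s=\prod_{i=1}^s(q^i-1)^{-1}$. By \eqref{e:mom}, the probability that $\varphi$ is injective on every $U_i$ is at least
$$\Big(\sum_{s\le D}(-1)^sa_s\Big)^t-t\,a_{D+1}\Big(\sum_{s\ge0}a_s\Big)^{t-1}-o(1).$$
Since $\sum_{s\ge0}(-1)^sa_s=\prod_{i\ge1}(1-q^{-i})>0$, this is positive when first $D$ and then $b$ is large.
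\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lift} for abelian $N$]
Write $L=V\rtimes H$, ${\rm End}_H(V)=\mathbb F_q$ and $d=\dim_{\mathbb F_q}V$. By Proposition \ref{p:crit}(ii) we may add coordinates to $x_1,x_2$ until $k=2d-\dim{\rm Der}(H,V)$. As $V$ is faithful and irreducible, $\dim H^1(H,V)\le d/2$ by \cite{GH}. Hence $k\ge d/2$.

Changing coordinates by ${\rm GL}_k(q)$ and adding derivations give automorphisms of $L_k$ which are trivial on $L_k/V^k$. They permute the generating lifts of $(h_1,h_2)$ transitively. It is therefore enough to find any pairwise generating lifts.

Let $E=V_1^*\oplus\dots\oplus V_m^*$ be a sum of copies of the dual of $V$. Let $U_{ij}\le V_i^*\oplus V_j^*$ be the annihilator of $\{(\zeta(h_i),\zeta(h_j)):\zeta\in{\rm Der}(H,V)\}$, so $\dim U_{ij}=k$. A choice of lifts is the same as a linear map $E\to\mathbb F_q^k$. The lifts generate pairwise precisely when this map is injective on each $U_{ij}$.

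A random map fails on a given $U_{ij}$ with probability less than $1/(q-1)$. This settles the case $q>m^2$. Otherwise $q$ is bounded and $k$ is large. Take $b$ which works in Lemma \ref{l:comp} for all $t\le m^2$.

The space $I_i=U_{ij}\cap V_i^*$ does not depend on $j$. We have $U_{ij}\cap U_{il}=I_i$ for $j\ne l$, and spaces with disjoint pairs of indices meet trivially. So Lemma \ref{l:comp} applies unless, say, $\dim I_1>k-b$. In that case $\dim I_j<b$ for $j\neq1$, because $I_1\oplus I_j\le U_{1j}$.

Write $U_{1j}=I_1\oplus W_j$. Then $\dim W_j<b$, and $W_j$ projects injectively to $V_j^*$. Let $P$ be the projection of $\sum W_j$ to $V_1^*$. For $j\ge3$ choose an isomorphism $\alpha_j:W_j\to W_2$ and an injection $\beta_j:W_j\to I_1$. As $k$ is large, we can make $P$ and the images of the $\beta_j$ independent. Put
$$K=\langle w-\alpha_j(w)-\beta_j(w): w\in W_j,\ j\ge3\rangle.$$
A nonzero element of $K$ has a nonzero component in $V_1^*$, and also one in some $V_j^*$ with $j\ge3$. So $K$ meets $U_{12}$ trivially, and also every $U_{ij}$ with $i,j\ne1$.

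In $E/K$ all the $U_{1j}$ have the same image. This image and those of the remaining $U_{ij}$ meet pairwise in dimension at most $b+\dim K\le mb\le k-b$. Now apply Lemma \ref{l:comp} in $E/K$.
\end{proof}

\section{Degrees in monolithic groups}\label{s:deg}

In \S\S\ref{s:deg}--\ref{s:des}, $N=T^\nu$ with $T$ non-abelian simple. Put $n=|N|$ and $\mathcal O=A/N$. The group $\mathcal O$ is the centralizer in $\Out(N)$ of $L/N$, which is transitive on the simple factors. Hence $|\mathcal O|\le\nu|\Out(T)|=O(\log^2n)$.

An element of $A$ fixing an edge centralizes $L$, so \emph{$A$ acts freely on the edges of $\Lambda$}. By M\"obius inversion, the number of neighbours in $X_j$ of a vertex $x\notin X_j$ is
$$\sum_{H\ni x,\ HN=L}\mu_L(H)\,|H\cap N|.$$
So \emph{$\Lambda$ is balanced}. We write this number as $p(x)n$. If $x$ is not isolated, freeness gives
\begin{equation}\label{e:triv}
p(x)\ge1/|x^N|.
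\end{equation}

To prove Theorem \ref{t:design} we consider a sequence of putative counterexamples with $n\to\infty$. Passing to a subsequence, we assume that one of the following holds: $T$ is fixed; $T$ is of Lie type and $|T|\to\infty$; or $T=\Alt_r$ and $r\to\infty$. A quantity $\varepsilon$ is \emph{negligible} if $\varepsilon|\mathcal O|^K\to0$ for every fixed $K$.

\begin{prop}\label{p:deg}
After renumbering the parts, there are a negligible $\beta$, a number $\rho\le1$ with $\beta\rho\ge n^{-1/100}$, and an $A$-invariant set $B$ of \emph{bad} vertices with the properties below. The other vertices are called \emph{good}. A set $Z\subseteq X_l$ is called \emph{ample} if $|Z|\ge\rho n$ and every good vertex outside $X_l$ is adjacent to all but at most $\beta|Z|$ of its elements.
\begin{enumerate}[(i)]
\item $|B|\le\beta\rho n$. Every good $v$ has $|v^N|\ge n^{0.55}$, and so $|A_v|\le n^{0.46}$.
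\item Each $X_l$ is ample. So is the neighbourhood in $X_l$ of any non-isolated vertex outside $X_l$.
\item The common neighbourhood of two adjacent bad vertices in any third part contains an ample set.
\item For $i\ne1$ and $o\in\mathcal O$, some non-isolated $u\in X_i$ with $|u^N|\ge|\mathcal O|^2/(\beta\rho)$ is fixed by an element of the coset $o$.
\end{enumerate}
\end{prop}

Let $M$ run over representatives of the classes of maximal subgroups of $L$ not containing $N$. Let $\fpr(x,M)$ be the proportion of cosets of $M$ fixed by $x$. Counting the conjugates of $M$ which contain $x$ gives
$$1-p(x)\le F(x):=\sum_M\fpr(x,M).$$

Let $J$ be the almost simple group induced on a factor by its normalizer in $L$. By \cite{AS}, the subgroups $M$ are of three kinds.
\begin{enumerate}[(a)]
\item \emph{Product type.} The class of $M$ is determined by a class of core-free maximal subgroups $K$ of $J$, and $L$ acts on $(J/K)^\nu$ in product action.
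\item \emph{Diagonal type.} Here $M\cap N$ is a product of full diagonal subgroups over a system of minimal nontrivial blocks of factors. There are fewer than $\nu$ such systems. Each gives at most $|\Out(T)|$ classes. Indeed, by primitivity on a block, the outer isomorphism identifying two of its factors determines all the others.
\item \emph{Complements to $N$} in which the normalizer of a factor induces $J$. The class is determined by the resulting map onto $J$ from a factor stabilizer in $L/N$, up to $T$-conjugacy. The kernel of this map is the centralizer of a chief factor isomorphic to $T$. A subgroup of $\Out(T)\wr\Sym_\nu$ has fewer than $\nu$ non-abelian composition factors. So there are at most $\nu|\Out(T)|$ classes, and none if $L/N$ is soluble.
\end{enumerate}
Write $F=F_a+F_b+F_c$ accordingly.

Let $d(x)$ be $\nu$ minus the number of cycles of $x$ on the factors. Let $s(x)$ be the number of factors which $x$ does not centralize. Then
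\begin{equation}\label{e:prod}
F_a(x)\le\sum_K|J:K|^{-d(x)}.
\end{equation}
By transitivity, $d(x)+d(y)\ge\nu-1$ for $x,y$ in different parts. So if $\nu\ge2$ we may number the parts so that $d(x)\ge\nu/3$ outside $X_1$.

Call $x$ \emph{large} if $|x^N|\ge n^{1/2}$ or $d(x)\ge\nu/3$. Every edge $xy$ has a large end, since $C_N(x)\cap C_N(y)=1$.

Let $z=x^{-1}x^g$ with $g\in N$ uniform. It fixes the common fixed points of $x$ and $x^g$, so
\begin{equation}\label{e:comm}
\fpr(x,M)^2\le\mathbb E\,\fpr(z,M).
\end{equation}
The element $z$ has $d(x)$ independent uniform coordinates. It also has at least $s(x)/2$ independent coordinates each of which is trivial with probability at most $1/\iota$, where $\iota$ is the least index of a proper subgroup of $T$. Finally, for $M$ of kind (b) or (c),
\begin{equation}\label{e:diag}
\fpr(z,M)\le|z^N|^{-1/2},
\end{equation}
because within a diagonal subgroup one coordinate determines the others.

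\begin{lem}\label{l:est}
\begin{enumerate}[(i)]
\item If $x$ is large, then $|z^N|\ge n^{1/20}$ with probability at least $1-n^{-1/25}$, and $F_b(x)+F_c(x)\le n^{-1/100}$.
\item Suppose $|T|\to\infty$, and that $d(x)\ge1$ or $T$ is of Lie type. If $x$ is not isolated, then $p(x)\ge c/(\nu|\Out(T)|)$.
\item If $T=\Alt_r$, $x\ne1$ and $d(x)=0$, then $F_b(x)+F_c(x)=O(r^{-2})$.
\item For every $i$ and $o\in\mathcal O$, some $1\ne u\in X_i$ is fixed by an element of $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At most $n^{0.46}$ elements of $N$ have fewer than $n^{1/20}$ conjugates, and $z$ is uniform on a set of size $|x^N|$. This gives the first claim if $|x^N|\ge n^{1/2}$. If $d=d(x)\ge\nu/3$, note instead that a uniform element of $T^d$ has fewer than $|T|^{d/4}$ conjugates with probability at most $|T|^{-d/3}$. The second claim follows from \eqref{e:comm} and \eqref{e:diag}.

(ii) Put $s=s(x)$ and fix a factor not centralized by $x$. Suppose that $x$ lies in a subgroup of diagonal type. If $x$ centralizes a factor in the block of the fixed one, it centralizes the diagonal of that block, and so moves the fixed factor within the block. In every case the block contains a second non-centralized factor. Two factors determine a minimal block, so at most $s$ block systems contribute. Therefore
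$$F_b(x)\le s|\Out(T)|(2\iota^{-1/2})^{s/4}=o(1).$$
A complement meets $xN$ once, so $F_c(x)\le\nu|\Out(T)|/|x^N|$.

Let $y$ be uniform in another part. We claim that $\langle x,y\rangle$ lies in no subgroup of product type with probability at least $c$. For $d(x)\ge1$ this follows from \eqref{e:prod}. If $d(x)=0$, then $y$ is a $\nu$-cycle on the factors, and $y^\nu$ induces a uniform element of a coset of $T$ on the fixed factor. So Proposition \ref{p:simple}(v)(c) applies.

Thus $p(x)\ge c-o(1)-\nu|\Out(T)|/|x^N|$. Combine this with \eqref{e:triv}.

(iii) Here $L/N$ is soluble, so $F_c(x)=0$. A conjugate of $x$ normalizes a product of diagonals only if its coordinates agree on each block. This requires $s\ge2$, and has probability at most $\binom r2^{-s/2}$. As in (ii), at most $2s$ classes contribute.

(iv) The commuting pair $(h_i,o)$ defines a homomorphism $\mathbb Z^2\to\Out(T)\wr\Sym_\nu$. On each orbit of factors it is induced from a homomorphism to $\Out(T)$ of a factor stabilizer, which is again isomorphic to $\mathbb Z^2$. That homomorphism lifts to $\Aut(T)$ by Proposition \ref{p:simple}(iv). Inducing the lifts gives commuting preimages $u,a\in\Aut(N)$. If $u=1$, replace it by a nontrivial element of $C_N(a)$, which exists by Proposition \ref{p:simple}(ii).
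\end{proof}

Let $B_0$ be the set of vertices with $|x^N|<n^{0.55}$. The number of $N$-orbits on a coset is at most the number of classes of $N$, so $|B_0|\le mn^{0.96}$.

\begin{proof}[Proof of Proposition \ref{p:deg} when $T$ is fixed or of Lie type]
If $T$ is fixed, put $Q=2$ and let constants depend on $T$. We first show that
\begin{equation}\label{e:large}
F(x)\le Q^{-c\nu}\quad\text{for every large }x.
\end{equation}
For $M$ of product type, $\fpr(z,M)$ is the product of the fixed point ratios of the coordinates $z_i$. If $T$ is fixed, each nontrivial coordinate contributes at most $1-1/|T|$. If $T$ is of Lie type, $z_i$ contributes at most $2Q^{-c\log|z_i^T|/\log|T|}$, by Proposition \ref{p:simple}(v)(b). In both cases $|z^N|\ge n^{1/20}$ implies $\fpr(z,M)\le Q^{-c\nu}$. Now \eqref{e:large} follows from \eqref{e:comm}, Lemma \ref{l:est}(i) and Proposition \ref{p:simple}(v)(a).

Next, every non-isolated $x$ satisfies $p(x)\ge Q^{-o(\nu)}$. For Lie type this is Lemma \ref{l:est}(ii). Let $T$ be fixed. If $s(x)\le\sqrt\nu$, use \eqref{e:triv}. Otherwise \eqref{e:comm} gives $F(x)\le O(\nu)e^{-c\sqrt\nu}=o(1)$.

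Take $B=B_0$ and $\beta=\rho=Q^{-c'\nu}$ with $c'$ small. Then (i) holds. Good vertices are large, so by \eqref{e:large} every subset of a part of size at least $\rho n$ is ample. This gives (ii). It also gives (iii), since an edge has a large end.

For (iv) take $u$ from Lemma \ref{l:est}(iv). If $\nu\ge2$, then $u$ is large, hence not isolated, and $|u^N|\ge|T|^{d(u)}\ge n^{1/3}$. If $\nu=1$, then $|u^N|\ge Q^c$ and $u$ is not isolated, by Proposition \ref{p:simple}(v).
\end{proof}

\section{More on alternating groups}\label{s:alt}

Now let $T=\Alt_r$ with $r\to\infty$. The degrees of permutations of small support need a separate estimate.

\begin{lem}\label{l:alt}
Let $Y$ be a coset of $\Alt_r$ in $\Sym_r$. Let $Y_0$ consist of the $y\in Y$ with a cycle of prime length in $(r/2,3r/5)$ and no cycle shorter than $r/10$. Suppose $g\in\Sym_r$ moves $s\ge2$ points, and call $y$ a \emph{mate} if $\langle g,y\rangle\ge\Alt_r$.
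\begin{enumerate}[(i)]
\item There are at least $r^{-1.01}|Y|$ mates in $Y$. Unless $g$ is a transposition, there are that many in $Y_0$.
\item If $s\ge r^{0.6}$, there are at least $r^{-0.85}|Y|$ mates in $Y$, and at most $\exp(-r^{0.09})|Y|$ elements of $Y_0$ are not mates.
\end{enumerate}
\end{lem}

\begin{proof}
By Jordan's theorem, an element $y$ with a cycle of prime length in $(r/2,3r/5)$ is a mate whenever $\langle g,y\rangle$ is transitive.

(i) According to the parity of $Y$, the set $Y_0$ contains $c|Y|/(r\log r)$ elements with two cycles, or that many with three. A random conjugate of such an element is transitive together with $g$ with probability at least $c$, unless there are three cycles and $g$ is a transposition. In that case use the $r$-cycles on which the two transposed points are at distance prime to $r$.

(ii) The permutation $g$ has at least $s/3$ disjoint pairs $\{i,i^g\}$. Compare a random $k$-set with a set whose points are chosen independently. For $k\le r/2$ this shows that a random $k$-set is $g$-invariant with probability at most $(r+1)\exp(-ks/3r)$.

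Consider a cycle type with a prime cycle as above and $O(\log r)$ cycles, none shorter than $\sqrt r$. By the last bound, at most a proportion $\exp(-r^{0.09})$ of its elements are not mates. This applies to $Y_0$.

It also applies to the following types. Take the prime cycle, one cycle from each interval $(8^i,8^{i+1}]$ contained in $[\sqrt r,r/100]$, and one cycle on the remaining points. Omit the last interval if the parity of $Y$ requires it. There are $\frac12\log_8r-O(1)$ intervals, and the reciprocals of the lengths in each sum to at least $2$. So these types have proportion at least $cr^{1/6}/(r\log r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:deg} for alternating groups]
Put $b=r^{1/50}$, and call a permutation \emph{rough} if it has more than $b$ cycles. The mean of $2^{\#\text{cycles}}$ on $\Sym_r$ is $r+1$. So rough permutations have proportion at most $2(r+1)2^{-b}$ in each coset.

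Let $a_K$ be the maximum of $|J:K|^{-1}$ and the fixed point ratios on $J/K$ of the non-rough elements. A non-rough element fixes at most $\min(b^k,2^b)$ sets of size $k$, and its centralizer has order at most $r^b$. By Proposition \ref{p:simple}(vi), $\sum_Ka_K=O(b/r)$. The sum is $O(b^2/r^2)$ if the point stabilizer is omitted.

Each cycle of $x\in L$ on the factors has a cycle product in $\Sym_r$. For $x$ uniform in a part, these products are independent and uniform in cosets of $\Alt_r$. Let $B$ consist of $B_0$ and the vertices with at least $\nu/10$ rough cycle products. Then $|B|\le r^{-10\nu}n$, which gives (i) for the choices of $\beta,\rho$ below.

\medskip\noindent\emph{The case $\nu\ge2$.}
Take $\rho=r^{-0.55\nu}$ and $\beta=r^{-\nu/20}$. For good $x$ we have $F_a(x)\le(\sum a_K)^{0.9\nu}$, so $F(x)\le r^{-0.85\nu}$. Thus every subset of a part of size at least $\rho n$ is ample.

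Let $x$ be non-isolated. If $d(x)\ge1$, then $p(x)\ge c/\nu$. If $d(x)=0$, we argue as in Lemma \ref{l:est}(ii), using Lemmas \ref{l:est}(iii) and \ref{l:alt}. This gives $p(x)\ge r^{-1.02}$, and $p(x)\ge r^{-0.86}$ if some coordinate of $x$ moves at least $r^{0.6}$ points. So (ii) holds.

If $d(y)\ge\nu/3$, then $F(y)=O(r^{-d(y)})$ by \eqref{e:prod} and Lemma \ref{l:est}(i). So (iv) follows from Lemma \ref{l:est}(iv) as before.

For (iii), take an edge $xy$ with $d(y)\ge d(x)$. It suffices to show that $F(y)=o(p(x))$. The bounds above give this unless $\nu=2$, $d(x)=0$ and both coordinates of $x$ move fewer than $r^{0.6}$ points. In that case the cycle product of $y$ is transitive together with conjugates of these coordinates. So it has at most $2r^{0.6}$ fixed points, and $F(y)=O(r^{-1.4})$.

\medskip\noindent\emph{The case $\nu=1$.}
Take $\rho=r^{-1.02}$ and $\beta=r^{-1/20}$. Let $v$ be good. With $O(b^2n/r^2)=o(\beta\rho n)$ exceptions, each non-neighbour of $v$ in a part fixes one of the at most $b$ fixed points of $v$. At most $bn/r$ elements do so. Hence each part is ample. By Lemma \ref{l:alt}(ii), so is the neighbourhood of any $x$ moving at least $r^{0.6}$ points.

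Suppose $x$ moves $s$ points, where $2\le s<r^{0.6}$. Every cycle of a neighbour of $x$ meets the support of $x$. A random permutation of $t$ points has all its cycles meeting a given $s$-set with probability $s/t$. So only $O(bsn/r^2)=o(\beta\rho n)$ neighbours of $x$ share a fixed point with $v$. With Lemma \ref{l:alt}(i) this gives (ii).

Let $xy$ be an edge with both ends bad. By transitivity we may assume that $y$ moves at least $r/2$ points. The element $x$ is not a transposition, since otherwise $y$ would have at most two cycles and be good. By Lemma \ref{l:alt}, $x$ and $y$ have at least $\rho n$ common neighbours in $Y_0$. These have no fixed points, so they form an ample set. This is (iii).

For (iv), take $u$ of cycle type $(2,r-2)$ or $(1,2,r-3)$.
\end{proof}

\section{Invariant decompositions}\label{s:des}

In this section a \emph{clique} has one vertex in each part. Whenever we choose an edge or a clique, we choose its whole $A$-orbit and call the edges concerned \emph{used}. By freeness, the cliques in one orbit are edge-disjoint. An edge orbit has at most $|A_v|$ edges at a vertex $v$. A set of edge orbits is \emph{decomposable} if its union has an invariant partition into cliques.

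Besides balance, we must keep track of a second invariant. Fix a base point in each $A$-orbit of good vertices. A \emph{label} of a good vertex $v$ is the image in $\mathcal O$ of an element carrying the base point to $v$. Let $S_i\le\mathcal O^{\ab}$ be generated by the images of the stabilizers of the good vertices in $X_i$.

For an edge $xy$ with good ends $x\in X_i$ and $y\in X_j$, take the label of $x$ minus the label of $y$ in $\mathcal O^{\ab}/(S_i+S_j)$. This depends only on the orbit of the edge. Given an invariant graph on the good vertices, let $a_{ij}$ be the sum of these elements over its edge orbits between $X_i$ and $X_j$. The graph is \emph{flat} if there are $\varphi_i\in\mathcal O^{\ab}$ with $a_{ij}\equiv\varphi_i-\varphi_j$ for all $i\ne j$. Removing an orbit of cliques on good vertices preserves both balance and flatness.

\subsection*{Covering the edges at bad vertices}

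\begin{lem}\label{l:bad}
We can remove an invariant family of edge-disjoint cliques from $\Lambda$ so that the remaining graph $\Lambda_1$ has no edge at a bad vertex, is flat, and has $(1-O(\beta))n$ edges from each good vertex to each other part.
\end{lem}

\begin{proof}
\emph{Step 1.} For each $i\ne1$, $j\ne i$ and $o\in\mathcal O$, take $u\in X_i$ as in Proposition \ref{p:deg}(iv), fixed by $a\in o$. We choose good neighbours $y_l\in X_l$ of $u$, for $l\ne i$, starting with $y_j$. We require that $u$ and the $y_l$ form a clique of unused edges, and that this remains true when $y_j$ is replaced by $y_j^a$. For now we mark both alternatives as used. They cover the same orbits at $u$.

This step uses $O(|\mathcal O|)$ orbits, hence $O(\beta\rho n)$ edges at any vertex. The neighbourhoods of $u$ are ample, so the choices can be made greedily.

\emph{Step 2.} Extend each edge with two bad ends to a clique whose other vertices are good. Each such clique through a vertex $v$ uses an edge from $v$ to $B$, so there are at most $|B|$ of them. Thus only $O(\beta\rho n)$ edges at any vertex are used. By Proposition \ref{p:deg}(iii), the extensions can be made greedily. The same bound will hold at good vertices throughout Step 3.

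\emph{Step 3.} Treat the orbits of non-isolated bad vertices in turn. Let $x$ represent the current one. Let $Z_l$ be the set of vertices of $X_l$ joined to $x$ by unused edges, for each part not containing $x$. These sets have equal size and consist of good vertices, and $A_x$ acts semiregularly on them. Each good vertex outside $X_l$ is joined by unused edges to all but $O(\beta)|Z_l|$ elements of $Z_l$.

Suppose that some of the $Z_l$ have been partitioned, $A_x$-invariantly, into transversal complete graphs. We call these \emph{stems}, and their edges are marked as used. We extend the partition to a further set $Z=Z_l$.

Take a largest $A_x$-invariant partial matching between stems and vertices of $Z$ with this property: as $(P,y)$ runs over representatives of the $A_x$-orbits of matched pairs, the pairs joining $P$ to $y$ are unused edges in distinct $A$-orbits. Mark these edges as used.

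Suppose that a stem $P$ and a vertex $y$ are unmatched. By maximality, every vertex of $Z$ joined to all of $P$ by unused edges is matched. So only $O(\beta)|Z|$ vertices are unmatched. In particular $|A_x|=O(\beta)|Z|$.

Choose matched pairs $(P_1,y_1)$ and $(P_2,y_2)$ independently at random. With probability $1-O(\beta)$ they lie in different $A_x$-orbits, and the three pairs
$$(P,y_1),\qquad(P_1,y_2),\qquad(P_2,y)$$
span only unused edges. Let $v,v_1,v_2$ be the vertices of $P,P_1,P_2$ in one part, and consider two of the edges $vy_1$, $v_1y_2$, $v_2y$. Conditioning on a suitable one of the random pairs fixes one of these edges and one end of the other. So they lie in the same orbit with probability $O(n^{0.46}/|Z|)=o(1)$.

We can therefore replace two orbits of matched pairs by three, a contradiction. Hence the matching is perfect. Repeating this covers all edges at $x$.

\emph{Step 4.} Keep one alternative from each choice in Step 1, and release the edges no longer covered. Changing the alternative for $(i,j,o)$ subtracts $o$ from $a_{jl}$ for every $l\ne i,j$. Up to a change of $\varphi_j$, this adds $o$ to $a_{ji}$ alone. So we can make the remaining graph flat.
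\end{proof}

From now on all vertices are good. A pair $\Omega,\Omega'$ of $A$-orbits in different parts is \emph{dense} if $\Lambda_1$ contains all but at most a proportion $\sqrt\beta$ of $\Omega\times\Omega'$. By transitivity, the non-dense partners of any $\Omega$ contain $O(\sqrt\beta)n$ vertices in total.

An invariant subgraph of $\Lambda_1$ is \emph{sparse} if its greatest density in a dense pair is negligible. It is \emph{nearly complete} if all its edges lie in dense pairs and its complement in these pairs is sparse.

A \emph{type} is an $A$-orbit of pairs $(C,D)$ of $N$-orbits which lie in a dense pair. Each edge orbit in a dense pair has a type. A nearly complete graph is biregular between $C$ and $D$, and misses a negligible proportion of $C\times D$. It has at least $n^{0.09}$ edge orbits of each type, and these all meet $C\times D$ in the same number of edges.

\subsection*{Absorbers}

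A \emph{task} is a non-empty list of given vertices, the \emph{roots}, followed by a list of \emph{new} vertices to be chosen in prescribed parts. Each new vertex is to be joined to $O(1)$ vertices of other parts. These are prescribed $A$-translates of distinct earlier entries of the list, and in each part at most one of them comes from a root.

\begin{lem}\label{l:greedy}
Consider a family of tasks, each with at most $\ell=O(\log n)$ entries. Suppose that each vertex orbit $\Omega$ contains at most $\alpha|\Omega|n/|A|$ roots, counted with multiplicity, where $\alpha\ell$ is negligible. Then the tasks can be carried out with edges of $\Lambda_1$ which lie in dense pairs, lie in pairwise distinct orbits, and avoid a given sparse graph. Moreover, the union of these orbits can be taken to be sparse.
\end{lem}

\begin{proof}
Put $\varepsilon=\max(\alpha\ell,n^{-1/100})$ and choose the new vertices one at a time. Call a vertex orbit \emph{full} if its vertices have degree greater than $\varepsilon^{1/2}n$ in the graph chosen so far. Call a pair of orbits \emph{full} if this graph has density greater than $\varepsilon^{1/4}$ in it. We never choose a new vertex in a full orbit, or an edge in a full pair.

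The chosen graph has $O(\varepsilon n^2)$ edges, so full orbits contain $O(\varepsilon^{1/2}n)$ vertices. Edges at roots contribute $O(\varepsilon n)$ to any degree, and a single task contributes $O(\ell n^{0.46})$. So all degrees remain $O(\varepsilon^{1/2}n)$. Hence the full partners of an orbit contain $O(\varepsilon^{1/4}n)$ vertices, and all densities remain $O(\varepsilon^{1/4})$. Together with missing, used and forbidden edges, these rules exclude $o(n)$ candidates for each new vertex.

It remains to keep two edges $vz,v'z$ at a new vertex $z$ in different orbits. Call $v,v'$ \emph{close} if the pairs $(v,z)$ and $(v',z)$ are conjugate for more than $n^{0.9}$ good vertices $z$. As $|A_z|\le n^{0.46}$, each $v$ is close to $O(n^{0.56})$ vertices. Of two prescribed neighbours of $z$ in the same part, the later one comes from a new vertex. We choose that vertex so that the two are not close. These conditions again exclude $o(n)$ candidates.
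\end{proof}

\begin{lem}\label{l:sel}
Let $e_1,\dots,e_t$ be boundedly many edge orbits of the type of $(C,D)$. There is a task with $O(\log n)$ entries, and with roots in $C\cup D$, that has the following property. If it is carried out using distinct edge orbits other than the $e_i$, and $\mathcal S$ is the set of these orbits, then $\mathcal S\cup\{e_i\}$ is decomposable for each $i$.
\end{lem}

\begin{proof}
A \emph{tuple} is a set with one vertex in each part, with no adjacency assumed. A \emph{fan} on a pair $e$ consists of all the pairs other than $e$ in some tuple containing $e$.

Fix a prime $p\ge m$, and let $\mathcal K$ be the complete $m$-partite graph whose parts are copies of $\mathbb F_p$. The tuples $(\lambda l+\mu)_{1\le l\le m}$, for $\lambda,\mu\in\mathbb F_p$, decompose $\mathcal K$. By translating this decomposition we see that $\mathcal K$ minus the edges of any one tuple is a disjoint union of cliques. We use two gadgets.

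A \emph{splitter} on a tuple is a copy of $\mathcal K$ minus the edges of $(l^2)_l$. The vertices $(l^2)_l$ are identified with the given tuple, and the others are new. A splitter is decomposable. A line meets a parabola at most twice, so a splitter can also be partitioned into cliques and one fan on each pair of the tuple. In that case we say that it \emph{releases} its fans. All other vertices of these fans are new.

Let $F,F'$ be fans on the same pair $e$. To build a \emph{switch}, take a further fan $F_0$ on $e$ with new vertices. Extend $F\cup F_0\cup\{e\}$ to a copy of $\mathcal K$ by adding new vertices and a set of edges $H$. Extend $F'\cup F_0\cup\{e\}$ by $H'$ in the same way. Each of $H\cup F$, $H\cup F_0$, $H'\cup F'$ and $H'\cup F_0$ is decomposable. So the switch $F_0\cup H\cup H'$ is decomposable together with either one of $F,F'$. For fans on conjugate pairs, we first translate one of them.

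Choose $uv\in e_1$ with $u\in C$ and $v\in D$. Choose a fan $F_1$ on $uv$, with a set $\mathbf z$ of new vertices. Fix $i$. The orbit $e_i$ contains an edge $uv^g$ with $g\in N$.

By Proposition \ref{p:simple}(ii), $C_N(u)$ has an element with all coordinates nontrivial. By Proposition \ref{p:simple}(iii) we can therefore write $g=g_1\cdots g_\ell$, where $\ell=O(\log n)$ and each $g_j$ fixes some $u_j\in C$. Put $v_j=v^{g_1\cdots g_j}$. Then $(u_j,v_{j-1})$ and $(u_j,v_j)$ are conjugate.

Let $[x,y]$ denote the formal sum of the orbits of the pairs in the tuple $\{x,y\}\cup\mathbf z$. Then
$$F_1+e_i=[u,v]+\sum_{j=1}^\ell\big([u,v_j]-[u,v_{j-1}]-[u_j,v_j]+[u_j,v_{j-1}]\big).$$
Put a splitter on each tuple on the right. Match each pair in a negative tuple with a conjugate pair in a positive tuple, so that the unmatched pairs represent $F_1+e_i$. Put a switch on the two fans of each match. Let $\mathcal S_i$ be the union of these gadgets.

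If exactly the negative splitters release their fans, the switches take them all. So $\mathcal S_i$ is decomposable. If exactly the positive splitters do so, the fans not taken by switches form cliques with the members of $F_1\cup\{e_i\}$. So $\mathcal S_i\cup F_1\cup\{e_i\}$ is decomposable too. Now take $\mathcal S=F_1\cup\bigcup_i\mathcal S_i$.
\end{proof}

\subsection*{A decomposition at the level of classes}

A \emph{pattern} is a sequence $(C_1,\dots,C_m)$ of $N$-orbits, with $C_i\subseteq X_i$, any two of which lie in a dense pair. It \emph{contains} the types of the pairs $(C_i,C_j)$.

\begin{lem}\label{l:pat}
Let $\Lambda'$ be nearly complete, balanced and flat. There is a list of patterns in which each type occurs exactly as often as it does among the edge orbits of $\Lambda'$.
\end{lem}

\begin{proof}
For each edge orbit, choose a representative $xy$ and labels $o,o'$ of its ends. Draw an edge from $(x^A,o)$ to $(y^A,o')$. This gives an $m$-partite multigraph $\mathcal M$. The pair $(x^A,o)$ determines $x^N$, so it is enough to decompose $\mathcal M$ into cliques. Changing the representative allows us to multiply both labels of an edge on the right by any element of $\mathcal O$.

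First make all the choices uniformly and independently. Put $s_\Omega=|\Omega|/(|\mathcal O|\sqrt{|A|})$, so $s_\Omega\ge n^{0.04}$. By Chernoff's bound we may assume that, for each dense pair $\Omega,\Omega'$,
\begin{equation}\label{e:mult}
(\Omega,o)\text{ and }(\Omega',o')\text{ are joined by }(1\pm\varepsilon)s_\Omega s_{\Omega'}\text{ edges},
\end{equation}
where $\varepsilon$ is negligible. Let $d_{\Omega,j}\in\mathbb Z[\mathcal O]$ be the formal sum of the labels at $\Omega$ of the edges going to part $j$. Its augmentation does not depend on $j$. We shall make $d_{\Omega,j}$ itself independent of $j$, while preserving \eqref{e:mult}.

We begin with its image $\bar d_{\Omega,j}$ in $\mathcal O^{\ab}$. By flatness, after choosing other labels for $O(|\mathcal O|)$ ends of edges we have
$$\sum_{\Omega\subseteq X_i}\bar d_{\Omega,j}-\sum_{\Omega'\subseteq X_j}\bar d_{\Omega',i}=\varphi_i-\varphi_j$$
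in $\mathcal O^{\ab}$. Choose elements $\psi_\Omega$ with $\sum_{\Omega\subseteq X_i}\psi_\Omega=\varphi_i$. Multiplying the labels of one edge by $o$ adds $o$ to both $\bar d_{\Omega,j}$ and $\bar d_{\Omega',i}$. The bipartite graph of dense pairs between two parts is connected. Working inwards from the leaves of a spanning tree, and altering one edge in each pair, we reach $\bar d_{\Omega,j}=\psi_\Omega$ for all $\Omega$ and $j$.

Next, take two edges in a dense pair $\Omega,\Omega'$, with labels $(o,1)$ and $(o',o')$. We can relabel them as $(oo',o')$ and $(1,1)$, and we can also make the reverse move. The labels at $\Omega'$ are unchanged as a multiset, while $d_{\Omega,j}$ changes by
$$\pm\big([oo']+[1]-[o]-[o']\big).$$
Every element $d$ of the kernel of $\mathbb Z[\mathcal O]\to\mathbb Z\oplus\mathcal O^{\ab}$ is a sum of $O(\|d\|_1+|\mathcal O|)$ such elements. To see this, multiply together its positive terms and its negative terms, and expand the quotient of the two products into commutators.

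By \eqref{e:mult}, the differences $d_{\Omega,j}-d_{\Omega,l}$ are negligible compared with the number of edges at $\Omega$. Spread the required moves over the dense partners $\Omega'$ in proportion to $|\Omega'|$. Then \eqref{e:mult} persists and $\mathcal M$ becomes balanced.

Finally, split each vertex $(\Omega,o)$ into $(1+o(1))s_\Omega$ copies. Use at least $(1+\varepsilon)s_\Omega$ copies, and arrange that all the parts get the same size. When splitting a vertex, list its edges to each other part, grouped by their other end. Deal each list cyclically among the copies, starting from the first copy.

This preserves balance. When all vertices have been split, the graph is simple by \eqref{e:mult}, and each vertex is adjacent to a proportion $1-o(1)$ of each other part. Apply Proposition \ref{p:comb}(i).
\end{proof}

\begin{lem}\label{l:frac}
Let $\Lambda'$ be nearly complete and let $(C_1,\dots,C_m)$ be a pattern. There is a probability distribution on the cliques of $\Lambda'$ in $\prod C_i$ whose $(i,j)$-marginal is uniform on the edges between $C_i$ and $C_j$, for all $i\ne j$. Its density with respect to the uniform distribution on $\prod C_i$ is at most $2$.
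\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of families $\mathbf f=(f_{ij})$ of functions on $C_i\times C_j$ which vanish on non-edges, and for which the average of $f_{ij}$ over $C_j$ is a function $f_i$ independent of $j$. Let $f_0$ be their common mean. The function
$$E\mathbf f=f_0+\sum_i(f_i-f_0)+\sum_{i<j}(f_{ij}-f_i-f_j+f_0)$$
on $\prod C_i$ has marginals $f_{ij}$.

Let $\Phi\mathbf f\in\mathcal V$ be the family of marginals of $E\mathbf f\cdot1_{\rm cliques}$. All but a proportion $o(1)$ of the tuples through any edge are cliques, so $\|\Phi-1\|=o(1)$ for the supremum norm.

Let $g_{ij}$ be the indicator of the edges, divided by their density. By biregularity, $\mathbf g\in\mathcal V$. The function $E\Phi^{-1}\mathbf g$ equals $1+o(1)$ on cliques, and its restriction to them is the required density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:design}]
Start with $\Lambda_1$ from Lemma \ref{l:bad}. Use Lemma \ref{l:greedy}, with $\alpha=O(\sqrt\beta)$ and $\ell=m$, to extend each edge orbit in a non-dense pair to a clique. Removing these cliques leaves a nearly complete graph $\Lambda_2$. Let $w(\tau)\ge n^{0.09}$ be the number of its edge orbits of type $\tau$.

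\emph{The reserve.} Put $\eta=\exp(-\sqrt{\log n})$. Place each edge orbit of $\Lambda_2$ in a set $\mathcal R$, independently with probability $\eta$. With high probability $\mathcal R$ has $(1+o(1))\eta w(\tau)$ orbits of each type $\tau$, and also has the following property.

\medskip\noindent
$(*)$\ Let $C$ be an $N$-orbit. Take at most one vertex from each other part, each forming a dense pair with $C$. Then at least $\eta^m|C|$ vertices of $C$ are joined to all of them by edges of $\mathcal R$.
\medskip

Indeed, the expected number is at least $(1-o(1))\eta^{m-1}|C|$. One orbit affects it by at most $n^{0.46}$, these effects sum to at most $m|C|$, and $|C|\ge n^{0.55}$. So the bounded differences inequality applies.

For each $\tau$, let $\mathcal R_\tau$ be the set of orbits of type $\tau$ in $\mathcal R$, and let $h=|\mathcal R_\tau|$. Choose further disjoint sets $\mathcal R_\tau'$ and $Y$ of $h$ and $2h$ orbits of that type. Take the graph of Proposition \ref{p:comb}(iii) with $Z=\mathcal R_\tau\cup\mathcal R_\tau'$. For each vertex of $I$, take the task of Lemma \ref{l:sel} for its neighbours. Carry out all these tasks by Lemma \ref{l:greedy}, with $\alpha=O(\eta\log n)$, inside $\Lambda_2$ and avoiding all the sets $Y$ and $Z$.

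Let $\mathcal P_\tau$ consist of $Y$ and the orbits chosen in the tasks for $\tau$. By the matching property,
\begin{equation}\label{e:pool}
\mathcal P_\tau\cup Z'\text{ is decomposable whenever }Z'\subseteq\mathcal R_\tau\cup\mathcal R_\tau'\text{ and }|Z'|=|\mathcal R_\tau|.
\end{equation}
Remove every $\mathcal P_\tau\cup\mathcal R_\tau$ from $\Lambda_2$. These sets are decomposable, so the resulting nearly complete graph $\Lambda_3$ is balanced and flat. Take a list of patterns for $\Lambda_3$ from Lemma \ref{l:pat}.

\emph{Spare patterns.} Let $\xi=n^{-\theta/2}$, where the constant $\theta=\theta(m)\in(0,1/100)$ is specified below. Declare each entry of the list \emph{spare} with probability $\xi$, and attach each spare pattern to one of its types at random. We may assume that the number $s(\tau)$ of spare patterns containing $\tau$ is $(1+o(1))\xi w(\tau)$, and that at least $\xi w(\tau)/m^2$ of them are attached to $\tau$.

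Set aside $s(\tau)$ orbits from each $\mathcal R_\tau'$, and let $\Lambda_4$ be what remains of $\Lambda_3$. Each type occurs equally often in $\Lambda_4$ and in the non-spare patterns.

\emph{Covering almost everything.} Form a hypergraph whose vertices are the non-spare patterns and the edge orbits of $\Lambda_4$. A possible hyperedge consists of a pattern together with the $\binom m2$ edge orbits of a clique in it. Lemma \ref{l:frac} gives a probability distribution on the possible hyperedges at each pattern. Include each hyperedge independently, with $\Delta=n^{1/100}$ times its probability.

Every expected degree equals $\Delta$, because the marginals are uniform and the numbers of occurrences of each type agree. Every expected codegree is $O(\Delta n^{-0.09})$. For a pattern and an orbit this follows from $w(\tau)\ge n^{0.09}$. For two orbits it follows from the density bound, since an orbit leaves at most $n^{0.46}$ choices for one end of an edge once the other is fixed. By Chernoff's bound we may assume that all degrees are $\Delta\pm\Delta^{2/3}$, and that all codegrees are at most $\Delta^{1/2}$.

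Apply Proposition \ref{p:comb}(ii), taking for each $\tau$ the set of hyperedges whose pattern contains $\tau$. The resulting matching gives an invariant family of edge-disjoint cliques. It leaves unmatched at most $n^{-\theta}w(\tau)$ patterns containing $\tau$, for a constant $\theta>0$ which depends only on $m$. This specifies $\theta$. The number of unmatched edge orbits of type $\tau$ equals the number of unmatched patterns containing $\tau$.

\emph{Covering the rest.} Assign each unmatched edge orbit to a different spare pattern attached to its type. For each spare or unmatched pattern in turn, choose a clique in it. The clique is to contain an edge of the assigned orbit, if there is one, and otherwise to consist of unused edges of $\mathcal R$. At most $2\xi w(\tau)$ orbits of type $\tau$ are used in this way. So each vertex has only $O(\xi)|C|$ such edges to any $N$-orbit $C$. Since $\xi=o(\eta^m)$, property $(*)$ allows all the choices to be made.

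Counting the occurrences of $\tau$ shows that exactly $s(\tau)$ orbits of $\mathcal R_\tau$ have been used. The rest of $\mathcal R_\tau$, together with the $s(\tau)$ orbits set aside from $\mathcal R_\tau'$, forms a set $Z'$ as in \eqref{e:pool}. The sets $\mathcal P_\tau\cup Z'$ are all that remains uncovered, and they are decomposable.
\end{proof}

\section{Cliques in arbitrary finite groups}\label{s:end}

\begin{proof}[Proof of Proposition \ref{p:lift} for non-abelian $N$]
By Proposition \ref{p:crit}(i), the coordinates of $x_1,x_2$ form $k$ edges between $X_1$ and $X_2$ which lie in distinct $A$-orbits. Take the $k$ cliques containing them in the decomposition of Theorem \ref{t:design}. Let $x_j$ list their vertices in $X_j$.

These cliques lie in distinct orbits. As the decomposition is invariant, their edges between any $X_i$ and $X_j$ lie in distinct orbits too. Hence $\langle x_i,x_j\rangle=L_k$.
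\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n_0$ be such that Proposition \ref{p:lift} holds whenever $|N|\ge n_0$. If $|N|<n_0$ and $L_k$ is $2$-generated, then $|L|$ is bounded and $k\le|L|^2$. Let $f(m)$ bound the orders of all these groups $L_k$.

Let $G$ be a finite group, possibly cyclic, with no non-cyclic quotient of order at most $f(m)$. We show by induction on $|G|$ that any generating pair $g_1,g_2$ extends to a pairwise generating sequence of length $m$. We may assume that $G\ne1$. If the Frattini subgroup is nontrivial, lift such a sequence from the quotient.

Otherwise take $U$ and $R$ from Proposition \ref{p:crown}. By induction, the image of the pair in $G/U$ extends to a pairwise generating sequence. Let $h_1,\dots,h_m$ be the image of this sequence in $G/UR=L/N$.

We claim that $h_1,\dots,h_m$ lifts to a pairwise generating sequence of $G/R=L_k$ beginning with $g_1R,g_2R$. If $|N|\ge n_0$, this is Proposition \ref{p:lift}. If not, then $|L_k|\le f(m)$, so $L_k$ is cyclic. It then has prime order and $L/N=1$, and we can take all further terms to be a generator.

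As $U\cap R=1$, the group $G$ is the fibre product of $G/U$ and $G/R$ over $G/UR$. So the two sequences come from one sequence $g_1,\dots,g_m$ in $G$. It generates $G$ pairwise by Proposition \ref{p:crown}(ii). When $G$ is not cyclic, its terms are distinct and nontrivial.
\end{proof}

Corollary \ref{c:chi} follows on taking $m=\omega(G)+1$. Corollary \ref{c:power} follows because $\kappa(S^k)=|S|$.

\end{document}
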